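\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
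\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}

\title{Efficient nonparametric estimation for linear SPDEs\\ from local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diffusivity of a linear parabolic SPDE is estimated at a point from finitely many local averages of the solution, observed over a fixed time span, as the spatial resolution $\delta$ tends to zero. The optimal rate $\delta$ is known, and we determine the optimal constant. The model is locally asymptotically normal with an explicit Fisher information. A Whittle-type estimator attains the resulting variance bound in every dimension, without moment conditions on the kernel and with unknown lower order terms and noise level. The information is finite exactly for kernels in the Besov space $B^{1/2}_{2,4}$. For rougher symmetric kernels, such as pixel averages, the minimax error is $o(\delta)$. In this model the augmented MLE and the proxy MLE of Altmeyer and Rei\ss{} are inefficient for every kernel.
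\end{abstract}

\section{Introduction}

A spatial average of the solution to a stochastic heat equation, taken over a very small region, carries a large amount of information about the diffusivity in that region. This was discovered by Altmeyer and Rei\ss{} \cite{AR}, who found the order of this information. Our aim is to compute it exactly and to construct an estimator which uses all of it.

We work with the equation
\[
dX(t)=A_\theta X(t)\,dt+\sigma\,dW(t),\quad t\in[0,T],\qquad A_\theta z=\Div(\theta\nabla z)+a\cdot\nabla z+bz,
\]
on an open set $\Lambda\subseteq\R^d$, with Dirichlet boundary conditions and space-time white noise $dW$. The functions $\theta,a,b,\sigma$ and the initial value are unknown. The data consist of the process $\ip{X(t)}{K_{\delta,x_0}}$, where $K_{\delta,x_0}$ is a kernel $K$, possibly vector valued, concentrated at scale $\delta$ around $x_0$. Two estimators of $\theta(x_0)$ with rate $\delta$ are studied in \cite{AR}. The \emph{proxy MLE} needs $K=\Delta\tilde K$ with compactly supported $\tilde K\in H^4(\R^d)$. The \emph{augmented MLE} needs measurements with both $K$ and $\Delta K$. Each requires further conditions if $d=1$. A lower bound of order $\delta$, with an unspecified constant, is proved there for the stationary equation with $A_\theta=\theta\Delta$.

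We attach to every compactly supported $L^2$-kernel an explicit number $I(K)\in(0,\infty]$. If it is finite, then the experiment is locally asymptotically normal (LAN) with Fisher information $TI(K)/\theta(x_0)$, and a Whittle-type estimator has the inverse of this number as its asymptotic variance (Theorems \ref{thm:clt} and \ref{thm:lan}). The coefficient $\theta$ need only be measurable, elliptic and differentiable at the single point $x_0$. For every even or odd kernel we obtain the exact minimax risk over nonparametric classes $\cP$ (Corollary \ref{cor:minimax}):
\begin{equation}\label{eq:headline}
\lim_{\delta\to0}\ \inf_{\hat\theta}\ \sup_{\cP}\ \frac{\E[(\hat\theta-\theta(x_0))^2]}{\delta^2\,\theta(x_0)}=\frac1{T\,I(K)}.
\end{equation}

Several consequences may be unexpected. Nothing is lost by not knowing $a$, $b$, $\sigma$ or the shape of $\theta$. Both estimators of \cite{AR} have a strictly larger variance than necessary, and the measurement with $\Delta K$ alone allows a smaller variance than the augmented MLE obtains from both measurements. Finally, $I(K)=\infty$ if and only if $K\notin B^{1/2}_{2,4}(\R^d)$. Hence $\delta$ is not the minimax rate for the simplest measurement of all, the average over a pixel.

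The analysis takes place in the temporal frequency domain. The Fourier coefficients of the increments are nearly independent, and their covariances are given by the resolvent of $A_\theta^*$, so that energy estimates suffice. The lower bound is harder, since the observed process is neither stationary nor Markov, may have long memory and need not be a semimartingale. We write the score as the compression of a bounded operator to the observable part of the noise. A variational argument then shows that high frequencies contribute little to its Hilbert--Schmidt norm.

Let us place this among earlier results. Local measurements have been extended to semilinear equations \cite{ACP}, multiplicative noise \cite{JR}, noisy data \cite{PR1} and a growing number of locations \cite{ATW}. The lower bounds in \cite{ACP,ATW,PR2} concern rates, and we know of no sharp constant for local measurements. For spectral observations, where the likelihood is explicit, efficiency goes back to \cite{HR}. From Altmeyer, Tiepner and Wahl \cite{ATW} we take the idea of describing the Cameron--Martin space of the measurements through that of the whole solution. A factorisation of the covariance like the one below is used by Pasemann and Rei\ss{} \cite{PR2} to bound Hellinger distances. The expression for $I(K)$ is Whittle's formula \cite{Wh}, and the estimator follows Le Cam's one-step scheme with a discretised pilot \cite{LY}. In continuous time Whittle's formula is delicate even under stationarity, as explained by Chigansky and Kleptsyna \cite{CK}, who prove it for mixed fractional Brownian motion. Our Besov threshold is analogous to Cheridito's threshold $H>3/4$ for that process \cite{Ch}.

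Two limitations should be stated. The augmented MLE also tolerates a general unknown operator in place of $\sigma$, and we make no claim about that larger model. For asymmetric kernels our estimator, like those of \cite{AR}, has a bias of order $\delta$. We compute it, but we do not find the best variance among estimators without such a bias.

Section \ref{sec:model} describes the model and Section \ref{sec:scaling} introduces the scaling and the information. The estimator is constructed in Section \ref{sec:est}. Section \ref{sec:main} contains the main results with the principal steps of their proofs. The supporting estimates are proved in the Appendix.

\section{The model}\label{sec:model}

\subsection{Notation}

We write $\ip\cdot\cdot$ and $\norm\cdot$ for the scalar product and norm in the $L^2$-space at hand, and $(\cdot,\cdot)$ for the complex bilinear extension of the real scalar product. For matrices and operators $\norm\cdot$ is the operator norm and $\norm\cdot_{HS}$ the Hilbert--Schmidt norm. Operators act on vectors of functions componentwise, and $\hat z$ is the unitary Fourier transform of $z$. Limits refer to $\delta\to0$ unless stated otherwise, and $\delta$ is always assumed to be small.

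\subsection{The SPDE model}

Fix $d\ge1$, an open set $\Lambda\subseteq\R^d$, a point $x_0\in\Lambda$ and $T>0$. The coefficients are measurable functions on $\R^d$.

\begin{assumption}\label{ass}
The functions $\theta$ and $\sigma$ are bounded, bounded away from zero and differentiable at $x_0$, and $\sigma$ is Lipschitz. The functions $a,b$ are bounded and $a$ is continuous at $x_0$. The initial value $X_0\in L^2(\Lambda)$ is deterministic.
\end{assumption}

For uniform statements let $M>1$ and let $\varpi\ge0$ be a bounded function with $\varpi(0+)=0$. The class $\cP=\cP(M,\varpi)$ consists of those $(\theta,a,b,\sigma,X_0)$ for which $\theta^{\pm1}$, $\sigma^{\pm1}$, $|\nabla\sigma|$, $|a|$, $|b|$, $|\nabla\theta(x_0)|$, $\norm{X_0}$ are at most $M$ and, for $g\in\{\theta,\sigma\}$ and all $x$,
\[
|g(x_0+x)-g(x_0)-\nabla g(x_0)\cdot x|\le|x|\varpi(|x|),\qquad|a(x_0+x)-a(x_0)|\le\varpi(|x|).
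\]
Every parameter satisfying Assumption \ref{ass} lies in such a class. Constants $c,C>0$ may depend on $\cP,\Lambda,x_0,T$ and the kernel, and may change from line to line.

The operator $A_\theta$ is defined by its form on $H^1_0(\Lambda)$ and generates an analytic semigroup $S_\theta$. As in \cite[Section 2.2]{AR}, the solution is the Gaussian process
\[
\ip{X(t)}z=\ip{S_\theta(t)X_0}z+\int_0^t\ip{\sigma S_\theta^*(t-s)z}{dW(s)},\qquad z\in L^2(\Lambda),
\]
with a cylindrical Brownian motion $W$. It satisfies the equation when tested against elements of the domain of $A_\theta^*$.

\subsection{Local observations}

Let $K=(K_1,\dots,K_m)^\top$ consist of linearly independent, real, compactly supported functions in $L^2(\R^d)$. With $z_{\delta,x_0}=\delta^{-d/2}z(\delta^{-1}(\cdot-x_0))$ we observe the $\R^m$-valued process
\[
X_\delta(t)=\ip{X(t)}{K_{\delta,x_0}},\qquad0\le t\le T.
\]
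It has a continuous version, because its mean is continuous and, by analyticity, its increments over $[s,t]$ have variance $O(t-s)$. Only the span of the $K_i$ matters, so we take them to be orthonormal. We call $K$ \emph{symmetric} if this span is invariant under $x\mapsto-x$. The two observation schemes of \cite{AR} correspond to a scalar kernel $K$ and to the pair $(K,\Delta K)$. Both are symmetric if $K$ is even or odd.

\section{Scaling and information}\label{sec:scaling}

\subsection{The rescaled equation}

Put $N=T\delta^{-2}$, $\Lambda_\delta=\delta^{-1}(\Lambda-x_0)$ and
\[
\theta_\delta=\theta(x_0+\delta\,\cdot),\quad\sigma_\delta=\sigma(x_0+\delta\,\cdot),\quad a_\delta=\delta a(x_0+\delta\,\cdot),\quad b_\delta=\delta^2b(x_0+\delta\,\cdot).
\]
On $L^2(\Lambda_\delta)$ consider the Dirichlet operators $L=-\Div(\theta_\delta\nabla)$ and $A=-L+a_\delta\cdot\nabla+b_\delta$. They have the same domain $\mathcal D(L)$, and we write $S(t)=e^{tA}$. By a change of variables (cf. \cite[Lemma 3.1]{AR}), the process $\ip{\bar X(t)}z=\delta^{-1}\ip{X(\delta^2t)}{z_{\delta,x_0}}$ solves
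\[
d\bar X(t)=A\bar X(t)\,dt+\sigma_\delta\,d\bar W(t),\quad0\le t\le N,\qquad\norm{\bar X(0)}=\delta^{-1}\norm{X_0},
\]
with a cylindrical Brownian motion $\bar W$. The data are equivalent to $Y(t)=\ip{\bar X(t)}K$, $t\le N$. For real $\omega$ with $|\omega|\ge C\delta^2$ (see Lemma \ref{lem:energy}) define
\begin{gather*}
U(\omega)=i\omega(i\omega-A^*)^{-1}K,\qquad V(\omega)=K-U(\omega),\\
F_\delta(\omega)=\int\sigma_\delta^2U(\omega)U(\omega)^*dx,\qquad G_\delta=\int\sigma_\delta^2KK^\top dx,\qquad\tilde F_\delta=G_\delta^{-1/2}F_\delta G_\delta^{-1/2}.
\end{gather*}
The matrix $F_\delta$ will play the role of a spectral density of $dY$.

\subsection{The information of a kernel}

Let $\nu$ be the image of the matrix measure $\hat K\hat K^*d\xi$ under $\xi\mapsto|\xi|^2$. It is real symmetric, has no atoms and has total mass $\Id$. For $\omega>0$ set
\begin{gather*}
\phi_\omega(\lambda)=\frac{\omega^2}{\lambda^2+\omega^2},\qquad\dot\phi_\omega(\lambda)=\omega\,\partial_\omega\phi_\omega(\lambda)=\frac{2\lambda^2\omega^2}{(\lambda^2+\omega^2)^2},\\
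F(\omega)=\int\phi_\omega\,d\nu,\qquad D(\omega)=\int\dot\phi_\omega\,d\nu,\qquad\psi=F^{-1}DF^{-1},\qquad\kappa(\omega)=\tr\int\frac{\lambda\,\nu(d\lambda)}{\lambda+\omega}.
\end{gather*}
The \emph{information} of $K$ and its truncated version are
\begin{equation}\label{eq:I}
I(K)=\frac1{2\pi}\int_0^\infty\tr\big((F^{-1}D)^2\big)\,d\omega,\qquad I_R=\frac1{2\pi}\int_{1/R}^R\tr\big((F^{-1}D)^2\big)\,d\omega,
\end{equation}
so that $I_\infty=I(K)$. The first integral is unchanged under a change of basis, orthonormal or not. In the order of symmetric matrices $0<D\le2F$, and $F$ increases from $0$ to $\Id$. The function $\kappa$ decreases to zero. Comparing integrands we find
\begin{equation}\label{eq:basic}
\begin{aligned}
&F(\omega)\ge c\omega^2\Id&&\text{for }\omega\le1,\\
&\omega^{-1}+\norm{\Id-F(\omega)}+\norm{D(\omega)}+\norm{\psi(\omega)}\le C\kappa(\omega)&&\text{for }\omega\ge1.
\end{aligned}
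\end{equation}

\begin{prop}\label{prop:besov}
The following are equivalent: $I(K)<\infty$; $\int_1^\infty\kappa(\omega)^2d\omega<\infty$; $K_i\in B^{1/2}_{2,4}(\R^d)$ for all $i$.
\end{prop}

\begin{proof}
With $\nu_n=\tr\nu([4^n,4^{n+1}))$ the Besov condition reads $(2^n\nu_n)_{n\ge0}\in\ell^2$. The integrand in \eqref{eq:I} is at most $4m$ and is comparable to $(\tr D)^2$ on $[1,\infty)$. Since $\tr D\ge c\nu_n$ on $[4^n,4^{n+1})$, the first condition implies the third. Young's inequality and
\[
2^n\kappa(4^n)\le C2^{-n}+C\sum_{l\ge0}2^{-|l-n|}\,2^l\nu_l
\]
show that the third implies the second. The second implies the first by \eqref{eq:basic}.
\end{proof}

\begin{example}
Every kernel in $H^{1/2}(\R^d)$ has finite information. Let instead $K$ be a multiple of the indicator of a bounded set of positive measure. For small $h$ we have $\norm{K(\cdot+h)-K}^2=c\norm{K(\cdot+h)-K}_{L^1}\ge c'|h|$, as one sees by iterating the shift until the supports are disjoint. The left side is at most $C\kappa(|h|^{-2})$ by Plancherel's formula. Thus $\kappa(\omega)\ge c\omega^{-1/2}$ for $\omega\ge1$, and $I(K)=\infty$.
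\end{example}

\section{The estimation method}\label{sec:est}

\subsection{Motivation and construction}

We discard a short initial period, which removes the influence of $X_0$, and form for $j\ge1$
\[
Z_j=\frac1{\sqrt{T-\delta}}\int_\delta^T\exp\Big(-2\pi ij\frac{t-\delta}{T-\delta}\Big)dX_\delta(t),\qquad\omega_j=\frac{2\pi j\delta^2}{T-\delta}.
\]
The integral is defined by partial integration. By Lemma \ref{lem:fourier} below the matrix $G_\delta$ is a function of the data, so the vectors $\tilde Z_j=G_\delta^{-1/2}Z_j$ are observable. They are nearly independent, with covariances close to $F(\omega_j/\theta(x_0))$. We therefore take one Newton step for the corresponding Whittle likelihood.

Let $J_0=\{j:1\le\omega_j\le2\}$. The pilot estimator $\tilde\theta$ is the smallest $\tau\in\{\delta,2\delta,\dots\}$ with
\[
\sum_{j\in J_0}\tr F(\omega_j/\tau)\le\sum_{j\in J_0}|\tilde Z_j|^2.
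\]
Given a cut-off $R\ge2$, put $J(\tau)=\{j:R^{-1}\le\omega_j/\tau\le R\}$ and
\begin{align*}
\cS(\tau)&=\sum_{j\in J(\tau)}\tr\Big(\psi(\omega_j/\tau)\big(\tilde Z_j\tilde Z_j^*-F(\omega_j/\tau)\big)\Big),\\
\cJ(\tau)&=\sum_{j\in J(\tau)}\tr\big((F^{-1}D)^2\big)(\omega_j/\tau),\qquad\Theta(\tau)=\tau\Big(1-\frac{\cS(\tau)}{\cJ(\tau)}\Big).
\end{align*}
The \emph{Whittle estimator} $\hat\theta_\delta^W$ is the point of $[0,\delta^{-1}]$ nearest to $\Theta(\tilde\theta)$. The value assigned when $J(\tilde\theta)$ is empty plays no role.

\subsection{Basic error decomposition}

Write $\theta_0=\theta(x_0)$. The next two results are proved in Appendix \ref{app:est}. They hold uniformly over $\cP$ and over $2\le R\le2\log\delta^{-1}$. The first separates the independent part of the $Z_j$ from a boundary effect.

\begin{lem}\label{lem:fourier}
For $\omega_j\ge C\delta^2$ we have $Z_j=\zeta_j+r_j$, where the $\zeta_j$ are independent, centred, circular complex Gaussian vectors with $\E[\zeta_j\zeta_j^*]=F_\delta(\omega_j)$. Moreover:
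\begin{enumerate}
\item For fixed $\delta$, almost surely $n^{-1}\sum_{j\le n}Z_jZ_j^*\to G_\delta$ as $n\to\infty$.
\item If $\Psi_j$ are deterministic real symmetric matrices with $\norm{\Psi_j}\le1$ which vanish unless $R^{-1}\le\omega_j/\theta_0\le R$, then $\sum_j(Z_j^*\Psi_jZ_j-\zeta_j^*\Psi_j\zeta_j)$ has $L^2(\PP)$-norm at most $R^C\log\delta^{-1}$.
\end{enumerate}
\end{lem}

The second describes the bias. For $v\in\R^d$ let $\ell_v(x)=v\cdot x$. For a bounded real function $g$ let $[g]_v$ be the symmetric part of the matrix $(\ip{g(-\Delta)K_i}{\ell_vK_j})_{i,j}$. With $v=\nabla\log\theta(x_0)$ and $w=\nabla\log\sigma^2(x_0)$ put
\[
E(\omega)=[\dot\phi_\omega]_v-[\phi_\omega]_w+\tfrac12\big([1]_wF(\omega)+F(\omega)[1]_w\big).
\]

\begin{prop}\label{prop:spec}
Let $E_\delta(\omega)=\delta^{-1}(F(\omega)-\tilde F_\delta(\theta_0\omega))$. For $R^{-1}\le\omega\le R$:
\begin{enumerate}
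\item $\norm{E_\delta(\omega)}\le R^C$.
\item $|\tr(\psi E_\delta)(\omega)|\le C\omega^{-3/4}\mathbf 1_{\{\omega<1\}}+C\kappa(\omega)^2\mathbf 1_{\{\omega\ge1\}}+\delta R^C$.
\item $\Re E_\delta-E\to0$ uniformly on compact subsets of $(0,\infty)$.
\end{enumerate}
\end{prop}

\section{Main results}\label{sec:main}

\subsection{Results for the Whittle estimator}

For $2\le R\le\infty$ define
\[
\mu_R=\frac{\theta(x_0)}{2\pi I_R}\int_{1/R}^R\tr(\psi E)(\omega)\,d\omega.
\]
If $I(K)<\infty$, the integral defining $\mu_\infty$ converges absolutely by Propositions \ref{prop:besov} and \ref{prop:spec}.

\begin{thm}\label{thm:clt}
Let $I(K)<\infty$ and $R=\log\delta^{-1}$. Then, uniformly over $\cP$ and with convergence of all moments,
\[
\theta(x_0)^{-1/2}\Big(\delta^{-1}\big(\hat\theta^W_\delta-\theta(x_0)\big)-\mu_\infty\Big)\xrightarrow{d}N\Big(0,\frac1{TI(K)}\Big).
\]
For an arbitrary kernel and fixed $R\ge2$ the same holds with $\mu_R$ and $I_R$ in place of $\mu_\infty$ and $I(K)$. If $K$ is symmetric, then $\mu_R=0$ and $\mu_\infty=0$, respectively.
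\end{thm}

\begin{proof}
All bounds below are uniform over $\cP$. For random variables $O(\cdot)$ refers to the $L^2(\PP)$-norm. For deterministic $\tau$ these variables are Gaussian polynomials of degree at most two. On such polynomials all $L^q(\PP)$-norms, $1\le q<\infty$, are equivalent \cite[Chapter 5]{Ja}. Note also that $F$, $\psi$ and their first two derivatives are bounded by $R^C$ on $[(2R)^{-1},2R]$.

Let $\mathcal G$ be the set of multiples of $\delta$ within distance $\delta^{3/4}$ of $\theta_0$. Lemma \ref{lem:fourier} and Proposition \ref{prop:spec}(i), used with a fixed cut-off, give
\[
|J_0|^{-1}\sum_{j\in J_0}\big(|\tilde Z_j|^2-\tr F(\omega_j/\theta_0)\big)=O(\delta).
\]
The functions $\tau\mapsto\tr F(\omega_j/\tau)$, $j\in J_0$, are decreasing, with derivative at most $-c$ near $\theta_0$. By Markov's inequality $\PP(\tilde\theta\notin\mathcal G)$ is therefore smaller than every power of $\delta$.

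For $\tau\in\mathcal G$ let $\psi_j(\tau)=\psi(\omega_j/\tau)\mathbf 1_{\{j\in J(\tau)\}}$ and $\tilde\zeta_j=G_\delta^{-1/2}\zeta_j$, and put
\[
\cS_1(\tau)=\sum_j\tr\big(\psi_j(\tau)(\tilde\zeta_j\tilde\zeta_j^*-\tilde F_\delta(\omega_j))\big),\qquad\cS_2(\tau)=\delta\sum_j\tr\big(\psi_j(\tau)E_\delta(\omega_j/\theta_0)\big).
\]
Lemma \ref{lem:fourier}(ii) and a Taylor expansion of $F(\omega_j/\theta_0)$ around $\omega_j/\tau$ show
\[
\cS(\tau)=\cS_1(\tau)-\cS_2(\tau)+\cJ(\tau)(\tau/\theta_0-1)+O(\delta^{-1/2}R^C).
\]
As a Riemann sum, $\cJ(\tau)=N\theta_0(I_R+O(\delta^{3/4}R^C))$. The weights $\psi_j(\tau)$ and $\psi_j(\theta_0)$ differ by at most $\delta^{3/4}R^C$, except at no more than $N\delta^{3/4}R^C$ indices, where they differ by at most $R^C$. By independence and Proposition \ref{prop:spec}(i),
\[
\cS_1(\tau)-\cS_1(\theta_0)=O(\delta^{-5/8}R^C),\qquad\cS_2(\tau)-\cS_2(\theta_0)=O(\delta^{-1/4}R^C).
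\]
Since $\tau(2-\tau/\theta_0)=\theta_0+O(\delta^{3/2})$, we arrive at
\begin{equation}\label{eq:lin}
\delta^{-1}(\Theta(\tau)-\theta_0)=\frac{\delta}{TI_R}\big(\cS_2(\theta_0)-\cS_1(\theta_0)\big)+O(\delta^{3/8}R^C).
\end{equation}
The set $\mathcal G$ has at most $3\delta^{-1/4}$ elements, so the maximum of the remainder over $\mathcal G$ tends to zero in every $L^q(\PP)$.

The summands of $\cS_1(\theta_0)$ are independent and centred. Their variances $\tr((\psi_j\tilde F_\delta(\omega_j))^2)$ are bounded and add up to $N\theta_0(I_R+o(1))$. Lyapunov's theorem shows that $\theta_0^{-1/2}\delta\cS_1(\theta_0)/(TI_R)$ converges to the stated normal law, and all its moments are bounded. Next, the points $\omega_j/\theta_0$ have spacing $2\pi\delta^2/((T-\delta)\theta_0)$, and $\tr(\psi E_\delta)=\tr(\psi\Re E_\delta)$. By Proposition \ref{prop:spec}(ii,iii) and dominated convergence, $\delta\cS_2(\theta_0)/(TI_R)$ differs by $o(1)$ from $\mu_\infty$, or from $\mu_R$ if $R$ is fixed.

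It follows that the event on which $\tilde\theta\notin\mathcal G$ or the truncation is active has probability smaller than every power of $\delta$. As $0\le\hat\theta^W_\delta\le\delta^{-1}$, it affects no moment, and \eqref{eq:lin} yields the limit theorem.

For symmetric $K$ choose an orthonormal basis of even and odd functions. Then $F$ and $\psi$ are block diagonal with respect to parity, whereas the matrices $[g]_v$ have vanishing diagonal blocks. Hence $\tr(\psi E)=0$.
\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}
\item Assumption \ref{ass} and the condition $I(K)<\infty$ follow from the hypotheses for the proxy MLE in \cite[Theorem 5.9]{AR}, after extending the coefficients to $\R^d$. The moment conditions on $K$, the extra conditions for $d=1$, the scaling condition on $X_0$ and the regularity of $\partial\Lambda$ are no longer needed.
\item The bias is linear in $\nabla\theta(x_0)$ and $\nabla\sigma(x_0)$ and does not involve $a$ or $b$. If $K$ is symmetric about a point $y$, then $\mu_R=\nabla\theta(x_0)\cdot y$, so the estimator aims at $\theta(x_0+\delta y)$.
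\item For symmetric $K$ the interval $\hat\theta^W_\delta\pm\delta q_{1-\alpha/2}(\hat\theta^W_\delta/(TI_R))^{1/2}$, with the normal quantile $q_{1-\alpha/2}$, has asymptotic coverage $1-\alpha$ uniformly over $\cP$.
\end{enumerate}
\end{remarks}

\subsection{Comparison with the augmented and the proxy MLE}

Let $K\in H^2(\R^d)$ be scalar. By \cite[Example 5.5, Theorem 5.9]{AR} these two estimators have asymptotic variances $\theta(x_0)\Sigma^A$ and $\theta(x_0)\Sigma^P$, where
\[
\Sigma^A=\frac{2\norm K^2}{T\norm{\nabla K}^2},\qquad\Sigma^P=\frac4{T\norm{\nabla\tilde K}^4}\int_0^\infty\norm{\nabla e^{s\Delta/2}\tilde K}^4ds\quad\text{if }K=\Delta\tilde K.
\]

\begin{prop}
Whenever the quantities are defined,
\[
\frac1{TI(K,\Delta K)}\le\frac1{TI(\Delta K)}<\Sigma^A<\frac1{TI(K)}<\Sigma^P.
\]
\end{prop}

\begin{proof}
The first inequality holds because $\tr((F^{-1}D)^2)\ge(e^\top De/e^\top Fe)^2$ for all vectors $e\ne0$.

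Let $\tilde K\in H^2(\R^d)$ have compact support and spectral measure $\tilde\nu$, and let $F,D$ belong to $\Delta\tilde K$, without normalisation. Elementary integrals give
\[
\int_0^\infty\frac{D}{\omega^2}\,d\omega=\frac\pi2\int\lambda\,\tilde\nu(d\lambda),\qquad\int_0^\infty\frac{F^2}{\omega^4}\,d\omega=\frac\pi2\iint\frac{\lambda\lambda'}{\lambda+\lambda'}\tilde\nu(d\lambda)\tilde\nu(d\lambda').
\]
The Cauchy--Schwarz inequality for $D/F$ and $F/\omega^2$ yields
\begin{equation}\label{eq:cs}
\frac1{I(\Delta\tilde K)}\le4\Big(\int\lambda\,\tilde\nu(d\lambda)\Big)^{-2}\iint\frac{\lambda\lambda'}{\lambda+\lambda'}\tilde\nu(d\lambda)\tilde\nu(d\lambda').
\end{equation}
Equality would force $\omega F'=cF^2/\omega^2$, that is $1/F=c_1+c_2\omega^{-2}$. By uniqueness of the Stieltjes transform the spectral measure would be a point mass, which it is not. The right side of \eqref{eq:cs} equals $T\Sigma^P$, which proves the last inequality. Applying \eqref{eq:cs} with $\tilde K=K$ and using $4\lambda\lambda'\le(\lambda+\lambda')^2$ proves the second.

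For the third let $\norm K=1$ and let $F,D$ belong to $K$. The map $s\mapsto F(\sqrt s)$ is a complete Bernstein function. Its logarithmic derivative therefore has the form $\int_0^\infty(s+t)^{-2}\eta(\sqrt t)\,dt$ with $0\le\eta\le1$ \cite[Chapter 6]{SSV}. This means
\[
\frac DF(\omega)=\int_0^\infty\frac{4\omega^2\lambda}{(\omega^2+\lambda^2)^2}\eta(\lambda)\,d\lambda.
\]
From $\int_0^\infty\omega^4(\omega^2+\lambda^2)^{-2}(\omega^2+\lambda'^2)^{-2}d\omega=\frac\pi4(\lambda+\lambda')^{-3}$ we obtain
\[
I(K)=2\iint_{\lambda'<\lambda}\frac{2\lambda\lambda'}{(\lambda+\lambda')^3}\eta(\lambda)\eta(\lambda')\,d\lambda'd\lambda\le\frac12\int_0^\infty\eta\,d\lambda=\frac1{2\pi}\int_0^\infty\frac DF\,d\omega.
\]
Since $-\log F(\omega)=\int_\omega^\infty(D/F)(s)\,ds/s$, Fubini's theorem and the strict Jensen inequality give
\[
\int_0^\infty\frac DF\,d\omega=-\int_0^\infty\log F\,d\omega<\iint\log\Big(1+\frac{\lambda^2}{\omega^2}\Big)d\omega\,\nu(d\lambda)=\pi\norm{\nabla K}^2.\qedhere
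\]
\end{proof}

Thus $\hat\theta^W_\delta$ has a strictly smaller asymptotic variance than either estimator, using the same data. If $I(K,\Delta K)=\infty$, a large fixed $R$ achieves this. The third inequality, together with the lower bound below, shows that the variance of the augmented MLE is out of reach with the kernel $K$ alone.

\subsection{Asymptotic efficiency}

Let $\PP_{\delta,h}$ be the law of $X_\delta$ when $\theta$ is replaced by $\theta_h=(1+\delta h/\theta(x_0))\theta$ and all other coefficients are kept fixed. Note that $\theta_h(x_0)=\theta(x_0)+\delta h$.

\begin{thm}\label{thm:lan}
Grant Assumption \ref{ass}, let $X_0\in H^1_0(\Lambda)$ and $I(K)<\infty$, and put $\mathcal I=TI(K)/\theta(x_0)$. There are statistics $\Xi_\delta\xrightarrow dN(0,\mathcal I)$ such that under $\PP_{\delta,0}$, for every $h\in\R$,
\[
\log\frac{d\PP_{\delta,h}}{d\PP_{\delta,0}}=h\,\Xi_\delta-\frac{h^2}2\mathcal I+o_\PP(1).
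\]
Consequently, for all estimators $\hat\theta_\delta$ and all continuous even $\ell\ge0$ that are nondecreasing on $[0,\infty)$,
\begin{equation}\label{eq:lam}
\sup_{r>0}\liminf_{\delta\to0}\sup_{|h|\le r}\E_{\delta,h}\Big[\ell\Big(\frac{\hat\theta_\delta-\theta_h(x_0)}\delta\Big)\Big]\ge\int\ell\,dN(0,\mathcal I^{-1}).
\end{equation}
\end{thm}

\begin{proof}
A linear time change replaces $(A_\theta,T)$ by $(A_\theta/\theta_0,\theta_0T)$. After multiplying $X$ by a constant we may thus assume $\theta(x_0)=\sigma(x_0)=1$. With $\eps=\delta h$ the alternative then has the rescaled generator $A-\eps L$.

Let $\cH=L^2([0,N];L^2(\Lambda_\delta))$ and let $\mathcal X$ be the space of paths $p\in L^2([0,N];\mathcal D(L))$ with $p'\in\cH$ and $p(0)=0$. By Lemma \ref{lem:energy}(iii),
\[
\cT:\mathcal X\to\cH,\qquad\cT p=\sigma_\delta^{-1}(p'-Ap),
\]
is bijective and $\cB=\sigma_\delta^{-1}L\cT^{-1}$ satisfies $\norm\cB\le C$. Put $\cK p=\ip{p(\cdot)}K$ and $\Gamma=\cK\cT^{-1}$. Under the alternative $\cT$ becomes $(\Id+\eps\cB)\cT$. Hence $Y$, as an element of $L^2([0,N];\R^m)$, has covariance operator $\Gamma_\eps\Gamma_\eps^*$, where $\Gamma_\eps=\Gamma H$ and $H=(\Id+\eps\cB)^{-1}$.

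Let $P$ be the orthogonal projection onto $\cU=(\ker\Gamma)^\perp$. Then $\Gamma_\eps\Gamma_\eps^*=\Gamma(\Id+\mathcal C)\Gamma^*$ with
\[
\mathcal C=P(HH^*-\Id)P=-\eps\cE+\eps^2\mathcal Q,\qquad\cE=P(\cB+\cB^*)P,
\]
where the self-adjoint operator $\mathcal Q=P\mathcal QP$ satisfies
\begin{equation}\label{eq:Q}
\ip{\mathcal Qf}f=2\ip{H\cB f}{\cB^*f}+\norm{H^*\cB^*f}^2,\qquad f\in\cU.
\end{equation}
Proposition \ref{prop:HS} below shows
\begin{equation}\label{eq:HS}
N^{-1}\norm\cE_{HS}^2\to2I(K),\qquad\norm{\mathcal Q}_{HS}^2\le CN.
\end{equation}
So $\norm{\mathcal C}\to0$, $\norm{\mathcal C+\eps\cE}_{HS}\to0$ and $\norm{\mathcal C}_{HS}^2\to2h^2TI(K)$.

Suppose first that $X_0=0$. Under $\PP_{\delta,0}$ the data generate an isonormal process $\eta$ on $\cU$, which is the closure of the range of $\Gamma^*$. Let $\gamma_n$ be the eigenvalues of $\mathcal C$ and $\eta_n$ the coordinates of $\eta$ in an eigenbasis. By the Feldman--H\'ajek theorem \cite[Theorem 2.25]{DZ} the laws are equivalent, with log-likelihood ratio
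\[
\frac12\sum_n\Big(\frac{\gamma_n\eta_n^2}{1+\gamma_n}-\log(1+\gamma_n)\Big)=\frac12\sum_n\gamma_n(\eta_n^2-1)-\frac14\norm{\mathcal C}_{HS}^2+o_\PP(1).
\]
The centred quadratic form of $\eta$ associated with an operator has variance twice its squared Hilbert--Schmidt norm. The first term on the right is therefore $h\Xi_\delta+o_\PP(1)$, where $\Xi_\delta$ is the centred form associated with $-\delta\cE/2$. Its variance tends to $TI(K)$ and $\norm{\delta\cE}\to0$, so Lyapunov's theorem gives asymptotic normality.

For general $X_0$ we centre $Y$ at its mean under $\PP_{\delta,0}$. With $p_0(t)=S(t)\bar X(0)$, Duhamel's formula shows that the mean under the alternative is shifted by $\Gamma_\eps f$, where $f=-\eps\sigma_\delta^{-1}Lp_0$. Since $\norm{\nabla\bar X(0)}=\norm{\nabla X_0}$, Lemma \ref{lem:energy}(iii) gives $\norm f\le C|\eps|\norm{X_0}_{H^1}\to0$. The shift thus vanishes in Cameron--Martin norm. By contiguity it changes the log-likelihood ratio by $o_\PP(1)$.

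The bound \eqref{eq:lam} is the H\'ajek--Le Cam local asymptotic minimax theorem for this expansion \cite[Theorem 3.11.5]{VW}.
\end{proof}

For symmetric $K$ and losses of polynomial growth, Theorem \ref{thm:clt} shows that $\hat\theta^W_\delta$ gives equality in \eqref{eq:lam} at every such parameter. For asymmetric $K$ equality holds for $\hat\theta^W_\delta-\delta\mu_\infty$, with $\mu_\infty$ evaluated at $h=0$. The bound is therefore sharp for all kernels of finite information, although this last correction depends on the unknown gradients.

\begin{cor}\label{cor:minimax}
For every symmetric kernel and every class $\cP$ the identity \eqref{eq:headline} holds, with $1/\infty=0$. The infimum extends over all estimators based on $X_\delta$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:clt} the limes superior is at most $1/(TI_R)$ for each fixed $R$, and $I_R\uparrow I(K)$. If $I(K)<\infty$, apply \eqref{eq:lam} with $\ell(x)=x^2$ at $\theta=\sigma=1$, $a=0$, $b=0$, $X_0=0$. The alternatives lie in $\cP$ for small $\delta$.
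\end{proof}

\appendix
\section{Proofs}

Section \ref{app:ana} collects deterministic estimates. They are applied to the estimator in Section \ref{app:est} and to the likelihood in Section \ref{app:lan}.

\subsection{Analytical results}\label{app:ana}

\begin{lem}\label{lem:energy}
Let $\mathcal A\in\{A,A^*,-L\}$. Uniformly over $\cP$:
\begin{enumerate}
\item $\norm{e^{t\mathcal A}}+t\norm{\mathcal Ae^{t\mathcal A}}\le C$ for $0<t\le N$.
\item If $z\in(0,\infty)\cup i\R$, $|z|\ge C\delta^2$ and $f_0,f_1\in L^2$, then $(z-\mathcal A)u=f_0+\Div f_1$ has a unique solution $u\in H^1_0(\Lambda_\delta)$, and
\[
|z|\norm u+|z|^{1/2}\norm{\nabla u}\le C\big(\norm{f_0}+|z|^{1/2}\norm{f_1}\big).
\]
\item For $f\in\cH$ and $p_0\in H^1_0(\Lambda_\delta)$ the solution of $p'-Ap=f$, $p(0)=p_0$, satisfies
\[
\norm{p'}_\cH+\norm{Lp}_\cH+\norm{Ap}_\cH\le C\big(\norm f_\cH+\norm{\nabla p_0}+\delta\norm{p_0}\big).
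\]
\end{enumerate}
\end{lem}

\begin{proof}
The quadratic form $\mathfrak a(u)$ of $-\mathcal A$ differs from $\int\theta_\delta|\nabla u|^2$ by at most $M\delta\norm u\norm{\nabla u}+M\delta^2\norm u^2$. So the numerical range of $C\delta^2-\mathcal A$ lies in the sector $|\arg z|\le\pi/4$. Then $e^{t(\mathcal A-C\delta^2)}$ is holomorphic and contractive for $|\arg t|<\pi/4$ \cite[Theorem IX.1.24]{Ka}, and (i) follows from Cauchy's estimate and $\delta^2N=T$. For $z$ as in (ii) we have $|z\norm u^2+\mathfrak a(u)|\ge c(|z|\norm u^2+\norm{\nabla u}^2)$, and the Lax--Milgram lemma applies.

In (iii), testing with $p$ and Gronwall's lemma give
\[
\sup_{t\le N}\norm{p(t)}^2+\norm{\nabla p}_\cH^2\le C(\norm{p_0}^2+\delta^{-2}\norm f_\cH^2).
\]
Hence $\tilde f=f+a_\delta\cdot\nabla p+b_\delta p$ has norm at most $C(\norm f_\cH+\delta\norm{p_0})$. Since $p'+Lp=\tilde f$ and $L\ge0$ is self-adjoint, $\norm{p'}_\cH^2+\norm{Lp}_\cH^2\le\norm{\tilde f}_\cH^2+\norm{L^{1/2}p_0}^2$.
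\end{proof}

The next lemma shows that $\kappa$ controls the cost of smoothing the kernel.

\begin{lem}\label{lem:smooth}
Let $\omega\ge1$ and $k=gK_i$, where $|g|+|\nabla g|\le C$ on a fixed open ball containing the support of $K$. Then:
\begin{enumerate}
\item $\int|\xi|^2(\omega+|\xi|^2)^{-1}|\hat k|^2d\xi\le C\kappa(\omega)$.
\item For $\mathcal A\in\{A,A^*,-L\}$ the function $\tilde k=\omega(\omega-\mathcal A)^{-1}k$ satisfies
\[
\norm{\tilde k-k}+\omega^{-1/2}\norm{\nabla\tilde k}+\omega^{-1}\norm{\mathcal A\tilde k}\le C\kappa(\omega)^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $h_0=\omega(\omega-\Delta)^{-1}K_i$ on $\R^d$, Plancherel's formula gives $\norm{K_i-h_0}^2+\omega^{-1}\norm{\nabla h_0}^2\le\kappa(\omega)$. Take a smooth $\chi_0$ supported in the ball and equal to one on the support of $K$, and put $h=g\chi_0h_0$. As $\omega^{-1}\le C\kappa(\omega)$,
\[
\norm{k-h}^2+\omega^{-1}\norm h_{H^1}^2\le C\kappa(\omega).
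\]
Writing $k=(k-h)+h$ proves (i). Next, $(\omega-\mathcal A)(\tilde k-h)=\omega(k-h)+\mathcal Ah$, where $\mathcal Ah=f_0+\Div f_1$ with $\norm{f_0}+\norm{f_1}\le C\norm h_{H^1}$. Now (ii) follows from Lemma \ref{lem:energy}(ii) and $\mathcal A\tilde k=\omega(\tilde k-k)$.
\end{proof}

\subsection{Proofs for Section \ref{sec:est}}\label{app:est}

\begin{proof}[Proof of Lemma \ref{lem:fourier}]
Let $t_0=\delta^{-1}$, $N'=N-t_0$, $\omega=\omega_j=2\pi j/N'$ and $u=(i\omega-A^*)^{-1}K$. Then $Z_j=N'^{-1/2}\int_{t_0}^Ne^{-i\omega(t-t_0)}dY(t)$. The weak form of the equation gives
\[
d\big(e^{-i\omega t}(\bar X(t),u)\big)=e^{-i\omega t}\big(-Y(t)\,dt+(\sigma_\delta u,d\bar W(t))\big).
\]
Inserting this after a partial integration, we obtain $Z_j=\zeta_j+r_j$ with
\begin{equation}\label{eq:decomp}
\zeta_j=\frac1{\sqrt{N'}}\int_{t_0}^Ne^{-i\omega(t-t_0)}(\sigma_\delta U(\omega),d\bar W(t)),\qquad r_j=\frac{(\bar X(N)-\bar X(t_0),V(\omega))}{\sqrt{N'}}.
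\end{equation}
The law of $(\zeta_j)$ follows from the orthogonality of the exponentials. By Lemma \ref{lem:energy}, $\norm U+\norm V\le C$ and $\norm u\le C/|\omega|$. Since $V=-A^*u$,
\begin{equation}\label{eq:SV}
\norm{S^*(s)V(\omega)}\le C\min\big(1,(|\omega|s)^{-1}\big),\qquad0<s\le N.
\end{equation}
For $t\ge t_0$ the variable $(\bar X(t),V)$ thus has variance at most $C/\omega$ and mean of size at most $C\delta^{-1}/(\omega t_0)=C/\omega$. Together with It\^o's isometry this gives
\begin{equation}\label{eq:r}
\E|r_j|^2\le\frac CN(\omega_j^{-1}+\omega_j^{-2}),\qquad\norm{\E[\zeta_jr_j^*]}\le\frac C{N\omega_j}\log(e+N\omega_j).
\end{equation}

(i). For fixed $\delta$ we have $U(\omega)\to K$ as $\omega\to\infty$, since the operators $i\omega(i\omega-A^*)^{-1}$ are uniformly bounded and converge on the domain of $A^*$. The strong law of large numbers gives $n^{-1}\sum_{j\le n}\zeta_j\zeta_j^*\to G_\delta$. By \eqref{eq:r}, $\sum_j|r_j|^2/j<\infty$ almost surely, so $n^{-1}\sum_{j\le n}|r_j|^2\to0$ by Kronecker's lemma. The Cauchy--Schwarz inequality handles the mixed terms.

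(ii). At most $CRN$ indices contribute. By \eqref{eq:r}, $\sum_j|r_j|^2$ is at most $R^C$ in $L^1(\PP)$, hence also in $L^2(\PP)$ by the equivalence of moments. Moreover $|\E\sum_j\zeta_j^*\Psi_jr_j|\le R^C\log\delta^{-1}$. For jointly Gaussian real vectors $\zeta,r$ with $\E\zeta=0$, Wick's formula gives $\Var(\zeta^\top r)\le2\norm{\Cov(\zeta)}\E|r|^2$. Apply this to the stacked real and imaginary parts of $(\zeta_j)$ and $(\Psi_jr_j)$. By independence $\norm{\Cov(\zeta)}\le C$, so the mixed term has variance at most $R^C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
Dividing $A$ and the frequency by $\theta_0$ does not change $U$, and $\tilde F_\delta$ is invariant under constant multiples of $\sigma$. We may therefore assume $\theta(x_0)=\sigma(x_0)=1$. Then $|\theta_\delta-1|+|\sigma_\delta-1|\le C\delta|x|$ and $G_\delta=\Id+O(\delta)$.

Fix a unit vector $e\in\R^m$ and let $k=e^\top K$. In this proof $u=(i\omega-A^*)^{-1}k$, extended by zero, $U=i\omega u$ and $V=k-U$. Define $u_0,U_0,V_0$ in the same way with the Laplacian on $\R^d$ in place of $A^*$. Then
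\[
e^\top(\Re F_\delta)e=\norm{\sigma_\delta U}^2,\qquad e^\top Fe=\norm{U_0}^2.
\]

\emph{Comparison of the resolvents.} Differentiation in the Fourier domain gives $\norm{(1+|x|^2)^2u_0}_{H^1}\le R^C$. Take $\chi\in C_c^\infty(\Lambda)$ equal to one near $x_0$ and put $\chi_\delta=\chi(x_0+\delta\,\cdot)$. Then $\norm{(1-\chi_\delta)u_0}_{H^1}\le\delta^2R^C$. On $\Lambda_\delta$ we have
\begin{equation}\label{eq:diff}
(i\omega-A^*)(u-u_0)=\Div\big((\theta_\delta-1)\nabla u_0-a_\delta u_0\big)+b_\delta u_0.
\end{equation}
Lemma \ref{lem:energy}(ii), applied to $u-\chi_\delta u_0\in H^1_0(\Lambda_\delta)$, yields
\begin{equation}\label{eq:key}
\norm{U-U_0}+\omega^{1/2}\norm{\nabla(u-u_0)}\le C\delta\omega^{1/2}\big(\norm{|x|\nabla u_0}+\norm{u_0}\big)+\delta^2R^C.
\end{equation}
In particular $\norm{\sigma_\delta U-U_0}\le\delta R^C$ for every $e$, which proves (i).

The functions $U_0$, $V_0$ and $\omega^{1/2}\partial_lu_0$ arise from $k$ through the Fourier multipliers
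\[
n_0=\frac{i\omega}{i\omega+|\xi|^2},\qquad1-n_0,\qquad n_l=\frac{i\omega^{1/2}\xi_l}{i\omega+|\xi|^2}.
\]
Each such multiplier $n$ satisfies $|\nabla n|\le C\omega^{-1/2}|n_0|$. Denoting the corresponding operator by $n$ as well, we get
\begin{equation}\label{eq:comm}
\norm{x_i\,nk}\le\norm{n(x_ik)}+C\omega^{-1/2}\norm{U_0}.
\end{equation}

\emph{Proof of (ii) for $\omega<1$.} We have $|n_0|^2+|n_l|^2\le C\omega/(\omega+|\xi|^2)$, and the Fourier transforms of $k$ and $x_ik$ are bounded and square integrable. Splitting the integral at $|\xi|=1$ shows that $\norm{n_0k}$, $\norm{n_0(x_ik)}$ and $\norm{n_l(x_ik)}$ are at most $C\omega^{1/4}$. In particular $\norm F\le C\omega^{1/2}$. By \eqref{eq:key}, \eqref{eq:comm} and $\norm{U_0}\ge c\omega$,
\[
\norm{\sigma_\delta U-U_0}\le\big(C\delta\omega^{-3/4}+\delta^2R^C\big)\norm{U_0}.
\]
Hence $\pm(\Re F_\delta-F)\le(C\delta\omega^{-3/4}+\delta^2R^C)F$. As $0\le\psi\le2F^{-1}$, this bounds $\tr(\psi(F_\delta-F))$ as required. The normalisation by $G_\delta$ adds $-\tr(\psi F(G_\delta-\Id))+O(\delta^2R^C)$, and
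\[
\norm{\psi F}=\norm{F^{-1}D}\le2\norm{F^{-1/2}}\norm{F^{1/2}}\le C\omega^{-3/4}.
\]

\emph{Proof of (ii) for $\omega\ge1$.} Now use $|1-n_0|^2+|n_l|^2\le C|\xi|^2/(\omega+|\xi|^2)$. With \eqref{eq:basic}, \eqref{eq:comm} and Lemma \ref{lem:smooth}(i) we obtain
\[
\norm{(1+|x|)V_0}+\omega^{1/2}\norm{(1+|x|)\nabla u_0}+\omega^{1/2}\norm{u_0}\le C\kappa^{1/2}.
\]
By \eqref{eq:key} this implies $\norm{\sigma_\delta V-V_0}\le C\delta\kappa^{1/2}+\delta^2R^C$ and $\norm{\nabla u}\le C\kappa+\delta R^C$. We have
\[
e^\top(G_\delta-\Re F_\delta)e=\norm{\sigma_\delta V}^2+2\Re\ip V{\sigma_\delta^2U},\qquad e^\top(\Id-F)e=\norm{V_0}^2,
\]
and, because $V=-A^*u$,
\[
\ip V{\sigma_\delta^2U}=-i\omega\int\Big((\theta_\delta\nabla u-a_\delta u)\cdot\nabla(\sigma_\delta^2\bar u)-b_\delta\sigma_\delta^2|u|^2\Big)dx.
\]
The terms containing $|\nabla u|^2$ or $|u|^2$ are purely imaginary. The real part is thus at most $C\delta\omega\norm u\norm{\nabla u}\le C\delta\kappa+\delta^2R^C$ in absolute value. It follows that $G_\delta-\Re F_\delta=\Id-F+O(\delta\kappa+\delta^2R^C)$. Multiply on both sides by $G_\delta^{-1/2}=\Id+O(\delta)$ and use $\norm{\Id-F}+\norm\psi\le C\kappa$ to conclude.

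\emph{Proof of (iii).} It suffices to consider sequences $\delta\to0$, with varying parameters in $\cP$, along which $v$, $w$, $a(x_0)$ and $\omega$ converge, the last in $(0,\infty)$. We use the same letters for the limits. By \eqref{eq:key}, $\delta^{-1}(u-u_0)$ is bounded in $H^1(\R^d)$. Testing \eqref{eq:diff} with functions in $C_c^\infty(\R^d)$ identifies its weak limit as
\[
u_1=(i\omega-\Delta)^{-1}\big(\ell_v\Delta u_0+(v-a(x_0))\cdot\nabla u_0\big).
\]
Since $\delta^{-1}(\sigma_\delta^2-1)\to\ell_w$ pointwise and is dominated by $C|x|$,
\[
\delta^{-1}\big(\norm{\sigma_\delta U}^2-\norm{U_0}^2\big)\to\ip{\ell_wU_0}{U_0}+2\omega^2\Re\ip{u_1}{u_0}.
\]
As $k$ is real, $|\hat k|^2$ is even, and odd multipliers contribute nothing to these scalar products. This removes the first order term in $u_1$. It also removes the commutators of $\ell_v$ and $\ell_w$ with radial multipliers, whose symbols are odd. With $\lambda=-\Delta$ the limit therefore equals
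\[
\ip{\ell_wk}{\phi_\omega(\lambda)k}-2\Re\Big\langle\ell_vk,\frac{\lambda}{\lambda-i\omega}\phi_\omega(\lambda)k\Big\rangle=e^\top\big([\phi_\omega]_w-[\dot\phi_\omega]_v\big)e.
\]
Combining this with $G_\delta=\Id+\delta[1]_w+o(\delta)$ proves (iii).
\end{proof}

\subsection{Asymptotic results for the score operator}\label{app:lan}

We use the setting of the proof of Theorem \ref{thm:lan}. In particular $\theta(x_0)=\sigma(x_0)=1$. From now on $\omega_j=2\pi j/N$, $j\in\mathbb Z$. For $\omega\ge1$ let $\cU_\omega$ consist of those $f\in\cU$ for which $y=\Gamma f$ satisfies
\[
y(N)=0,\qquad\int_0^Ne^{-i\omega_jt}y(t)\,dt=0\quad\text{whenever }|\omega_j|\le\omega.
\]
This closed subspace has codimension at most $m(\omega N/\pi+2)\le m\omega N$ in $\cU$. The following lemma is the central estimate. Note that its second bound is the square of the first.

\begin{lem}\label{lem:tail}
For $\omega\ge1$ and $f\in\cU_\omega$ with $\norm f=1$,
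\[
\norm{\cB f}+\norm{\cB^*f}\le C\kappa(\omega)^{1/2},\qquad|\ip{\cB f}f|\le C\kappa(\omega).
\]
\end{lem}

\begin{proof}
Write $s=\kappa(\omega)^{1/2}$. Since $\norm\cB\le C$, we may assume that $\omega$ is large. Let $p=\cT^{-1}f$ and $y=\cK p$. Then $\norm{y'}\le C$ and $y(0)=y(N)=0$, so $\norm y\le C/\omega$ by Parseval's identity. Lemma \ref{lem:smooth}(ii) applies to
\[
K^A=\omega(\omega-A)^{-1}(\sigma_\delta^2K),\qquad K^*=\omega(\omega-A^*)^{-1}K,\qquad K^L=\omega(\omega+L)^{-1}K,
\]
and also gives $\norm{LK^A}\le C\omega s$. The matrix $\int K(K^A)^\top dx=G_\delta+O(s)$ has a bounded inverse. Let $g$ be this inverse applied to $y$ and put $\tilde p=g^\top K^A\in\mathcal X$. Then
\begin{equation}\label{eq:trial}
\begin{gathered}
\cK\tilde p=y,\qquad g(0)=g(N)=0,\qquad\norm{g'}+\omega\norm g\le C,\\
\norm{L\tilde p}\le Cs,\qquad\cT\tilde p=\sigma_\delta g'^\top K+O(s),
\end{gathered}
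\end{equation}
where $O(\cdot)$ refers to the norm of $\cH$. We claim that
\begin{equation}\label{eq:parts}
|\ip{g'^\top K}{Aq}|+|\ip{g'^\top K}{Lq}|\le Cs\norm{\cT q},\qquad q\in\mathcal X.
\end{equation}
By Lemma \ref{lem:energy}(iii), replacing $K$ by $K^*$ in the first term costs at most $Cs\norm{\cT q}$. Partial integration in time gives $\ip{g'^\top K^*}{Aq}=-\ip{g^\top A^*K^*}{q'}$, which is at most $C\omega^{-1}\cdot\omega s\norm{\cT q}$ in absolute value. The second term is treated in the same way with $K^L$.

Now let $q=p-\tilde p$. As $\cK q=0$, the element $\cT q$ lies in $\ker\Gamma$ and is orthogonal to $f=\cT p$. Moreover $\ip K{q'(t)}=0$. By \eqref{eq:trial} and \eqref{eq:parts},
\[
\norm{\cT q}^2=-\ip{\cT\tilde p}{\cT q}=-\ip{g'^\top K}{q'-Aq}+O(s\norm{\cT q})=O(s\norm{\cT q}).
\]
Hence $\norm{\cT q}\le Cs$. This gives $\norm{Lp}\le Cs$, so $\norm{\cB f}\le Cs$, and also $f=\sigma_\delta g'^\top K+O(s)$. For any $f_1\in\cH$ we deduce from \eqref{eq:parts} that
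\[
\ip f{\cB f_1}=\ip{g'^\top K}{L\cT^{-1}f_1}+O(s\norm{f_1})=O(s\norm{f_1}),
\]
so $\norm{\cB^*f}\le Cs$. Finally, using \eqref{eq:parts} once more for $q$,
\[
\ip f{\cB f}=\ip{g'^\top K}{L\tilde p+Lq}+O(s^2)=\ip{g'^\top K^L}{g^\top LK^A}+O(s^2).
\]
The last scalar product is at most $C\norm{g'}\norm g\norm{\nabla K^L}\norm{\nabla K^A}\le Cs^2$ in absolute value.
\end{proof}

On a bounded range of frequencies the operator $\cE$ is nearly block diagonal.

\begin{lem}\label{lem:bulk}
Let $R\ge2$ be fixed and let $\Pi$ be the orthogonal projection onto $\cU\ominus\cU_R$. Then, with $C$ independent of $R$,
\[
\limsup_{\delta\to0}\big|N^{-1/2}\norm{\Pi\cE\Pi}_{HS}-(2I_R)^{1/2}\big|\le CR^{-1/2}.
\]
\end{lem}

\begin{proof}
We complexify all spaces and write $C_R$ for constants depending on $R$. By \eqref{eq:key} and conjugation, $U(\omega)$ converges in $H^1(\R^d)$ to $i\omega(i\omega-\Delta)^{-1}K$, uniformly for $R^{-1}\le|\omega|\le R$. For each $\omega_j$ in this range we can therefore choose $c_{jl}\in\mathbb C^m$, $l\le m$, of norm at most $C_R$, such that the functions $\sigma_\delta U_{jl}$ with $U_{jl}=c_{jl}^\top U(\omega_j)$ are orthonormal. Put $V_{jl}=c_{jl}^\top V(\omega_j)$ and
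\[
e_{jl}(t)=N^{-1/2}e^{-i\omega_jt}\sigma_\delta U_{jl},\qquad\tilde e_{jl}(t)=e_{jl}(t)+N^{-1/2}\sigma_\delta S^*(N-t)V_{jl}.
\]
The $e_{jl}$ are orthonormal in $\cH$. Let $\Pi_0$ project onto their span. The computation leading to \eqref{eq:decomp}, with $f\,dt$ in place of $d\bar W$, gives
\[
\int_0^N(\tilde e_{jl}(t),f(t))\,dt=N^{-1/2}\int_0^Ne^{-i\omega_jt}c_{jl}^\top(\Gamma f)'(t)\,dt,\qquad f\in\cH.
\]
This vanishes on $\ker\Gamma$ and on $\cU_R$, both of which are invariant under conjugation. Hence $\tilde e_{jl}$ lies in the range of $\Pi$. By \eqref{eq:SV}, $\sum_{j,l}\norm{\tilde e_{jl}-e_{jl}}^2\le C_R$, so $\tr(\Pi\Pi_0)\ge\tr\Pi_0-C_R$. Counting dimensions gives $\tr\Pi\le\tr\Pi_0+m(N/R+2)$. Therefore
\[
\norm{\Pi-\Pi_0}_{HS}^2=\tr\Pi+\tr\Pi_0-2\tr(\Pi\Pi_0)\le mN/R+C_R.
\]
Since $\Pi\cE\Pi=\Pi(\cB+\cB^*)\Pi$ and $\norm\cB\le C$, it remains to prove
\begin{equation}\label{eq:block}
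N^{-1}\norm{\Pi_0(\cB+\cB^*)\Pi_0}_{HS}^2\to2I_R.
\end{equation}

With $z_{jl}=(-i\omega_j-A)^{-1}(\sigma_\delta^2U_{jl})$ we have $\cT^{-1}e_{jl}(t)=N^{-1/2}(e^{-i\omega_jt}-S(t))z_{jl}$. Lemma \ref{lem:energy}(ii,iii) gives $\norm{z_{jl}}_{H^1}+\norm{LS(\cdot)z_{jl}}_\cH\le C_R$. Up to an error of Hilbert--Schmidt norm $C_R$, the operator $\Pi_0\cB\Pi_0$ is thus block diagonal in $j$, with entries
\[
\ip{Lz_{jl}}{U_{jl'}}=\int\theta_\delta\nabla z_{jl}\cdot\nabla\overline{U_{jl'}}\,dx.
\]
Consider a sequence along which $\omega_j\to\omega$ and the $c_{jl}$ converge. Then $U_{jl}$ converges in $H^1$ to some $U_l$. Testing with $C_c^\infty$-functions shows that $z_{jl}$ converges weakly in $H^1$ to $(\lambda-i\omega)^{-1}U_l$, where $\lambda=-\Delta$. The entries of the block of $\cB+\cB^*$ therefore converge to $\ip{2\lambda^2(\lambda^2+\omega^2)^{-1}U_l}{U_{l'}}$. This is the matrix of $D(|\omega|)$ in a basis which is orthonormal for $F(|\omega|)$. The squared Hilbert--Schmidt norm of the $j$-th block is consequently $\tr((F^{-1}D)^2)(|\omega_j|)+o(1)$, uniformly in $j$. Summing over positive and negative $j$ gives \eqref{eq:block}.
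\end{proof}

\begin{prop}\label{prop:HS}
If $I(K)<\infty$, then \eqref{eq:HS} holds.
\end{prop}

\begin{proof}
Let $\mathcal M$ be $\cE$ or $\mathcal Q$. By Lemma \ref{lem:tail} and \eqref{eq:Q}, $|\ip{\mathcal Mf}f|\le C\kappa(\omega)\norm f^2$ on $\cU_\omega$. The spectral subspaces of $\mathcal M$ for $(C\kappa(\omega),\infty)$ and $(-\infty,-C\kappa(\omega))$ meet $\cU_\omega$ only in zero, so each has dimension at most $m\omega N$. Thus $\mathcal M$ is compact, and its singular values satisfy $s_n(\mathcal M)\le C\kappa(\omega)$ for $n>2m\omega N$. For $\rho\ge1$ and $n_0=\lceil2m\rho N\rceil+1$ this yields
\begin{equation}\label{eq:sv}
\sum_{n>n_0}s_n(\mathcal M)^2\le CN\int_\rho^\infty\kappa(\omega)^2d\omega.
\end{equation}
The integral is finite by Proposition \ref{prop:besov}. Taking $\rho=1$ and using $\norm{\mathcal Q}\le C$ proves the bound for $\mathcal Q$.

With $\Pi$ from Lemma \ref{lem:bulk}, the first bound of Lemma \ref{lem:tail} gives $\norm{\cE-\Pi\cE\Pi}\le C\kappa(R)^{1/2}$. By Weyl's inequality for singular values and \eqref{eq:sv},
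\[
\norm{\Pi\cE\Pi}_{HS}\le\norm\cE_{HS}\le\norm{\Pi\cE\Pi}_{HS}+CN^{1/2}\Big(\rho\,\kappa(R)+\int_\rho^\infty\kappa(\omega)^2d\omega\Big)^{1/2}.
\]
Divide by $N^{1/2}$ and apply Lemma \ref{lem:bulk}. Letting first $\delta\to0$, then $R\to\infty$ and finally $\rho\to\infty$ gives $N^{-1}\norm\cE_{HS}^2\to2I(K)$.
\end{proof}

\end{document}
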